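\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\HP}{{\mathbb H}P}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fn}{{\mathfrak n}}

\begin{document}

\title[Finite isometry groups and the Hopf conjecture]
{Finite isometry groups and the Hopf conjecture for manifolds with positive sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed positively curved manifold of even dimension $n$. We prove that $\chi(M)>0$ if $\Z_p^{64}$ acts effectively on $M$ by isometries for some prime $p\ge p(n)$. Earlier results of this kind for finite groups required a rank proportional to $n$. We also show that no positively curved metric on an even dimensional product of two spheres has $\Z_p^{71}$-symmetry for such a prime. For every odd prime $p$, we determine the possible rational cohomology rings of the fixed point components of $\Z_p^r$ when $M$ is oriented and $r>3\log_2(n/2+1)$.
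\end{abstract}
\maketitle

\section{Introduction}

Two conjectures of Hopf have long guided the study of closed manifolds with positive sectional curvature. One predicts a positive Euler characteristic in even dimensions, and the other predicts that $S^2\times S^2$ is not among these manifolds. Both have recently been disproved, by the metrics of Brendle--Hung \cite{BH} on $S^2\times S^2$ and of Guo--Fang--Lu \cite{GFL} on $S^3\times S^3$. Under continuous symmetry, however, they are theorems. Hsiang--Kleiner \cite{HK} showed that a circle action excludes $S^2\times S^2$. Building on Wilking \cite{Wi} and Kennard \cite{Ke}, Kennard--Wiemeler--Wilking \cite{KWW} proved that a $T^5$-action forces $\chi>0$ in every even dimension, and Nienhaus \cite{Ni} lowered $T^5$ to $T^4$. The striking point is that the rank does not grow with the dimension.

Much less is known for finite groups. In dimension four, Yang \cite{Ya} and Fang \cite{Fa} showed that a large finite group can take over part of the role of a torus. For instance, by \cite{Fa} a large abelian group of odd order and rank two acts only on manifolds homeomorphic to $S^4$ or $\CP^2$. In dimension $n$, actions of $\Z_p^r$ with $p$ large were studied by Fang--Rong \cite{FR}, and Rong--Su \cite{RS} and Su--Wang \cite{SW} obtained $\chi>0$ when $r$ is at least about $n/8$. For small primes see \cite{KKS} and \cite{Ab}. To our knowledge, the results for finite groups have so far needed a rank proportional to $n$. This leads to the question:

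{\it Can a finite abelian group of isometries, of rank independent of the dimension, force the Euler characteristic to be positive?}

Our main result says that it can.

\begin{thm}
For every even $n$ there is a constant $p(n)$ with the following property. Let $M$ be a closed $n$-manifold with positive sectional curvature. If $\Z_p^{64}$ acts effectively on $M$ by isometries for some prime $p\ge p(n)$, then $\chi(M)>0$.
\end{thm}

Rank $64$ can occur here only when $n\ge128$. In every even dimension, the proof also gives $\chi(M)>0$ for an oriented $M$ with $\Z_p^r$-symmetry, provided $r>3\log_2(n/2+1)$ and $p>2\dim H^*(M;\F_p)$. Theorem 1.1 restricts the finite isometry groups of a counterexample to the first conjecture as follows.

\begin{cor}
Let $M$ be a closed manifold of even dimension $n$ with positive sectional curvature. Let $G$ be a finite group of isometries whose order has no prime factor less than $p(n)$. Then $G$ is abelian, and if $\chi(M)\le0$, its rank is at most $63$.
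\end{cor}

The next result concerns the second conjecture.

\begin{thm}
Let $M$ be a closed oriented manifold of even dimension $n$ with positive sectional curvature, on which $\Z_p^r$ acts effectively by isometries, where $p\ge p(n)$. If $H^{\rm odd}(M;\F_p)=0$, then either $M$ is an $\F_p$-homology sphere or
$$r\le 2\chi(M)+62.$$
Consequently, if $a+b$ is even and $p\ge p(a+b)$, no positively curved metric on $S^a\times S^b$ is invariant under an effective action of $\Z_p^{71}$.
\end{thm}

These statements rest on a description of the fixed point set, part of which holds for all odd primes.

\begin{thm}
Let $M$ be a closed oriented manifold of even dimension $n$ with positive sectional curvature. Let $A=\Z_p^r$ act effectively on $M$ by isometries, where $p$ is an odd prime. Assume that either

(1.4.1) $r>3\log_2(n/2+1)$, or

(1.4.2) $r\ge64$ and $p\ge p(n)$.

\noindent Then every component of $M^A$ of positive dimension has the rational cohomology ring of $S^{2m}$, $\CP^m$, $\HP^m$ or $S^2\times\HP^m$ for some $m$.
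\end{thm}

For $p=2$, Kennard--Khalili Samani--Searle \cite{KKS} describe fixed point components, in finer terms than rational cohomology, when the rank is about $n/4$, and they ask how far this can be improved. At the rational level a logarithmic rank already gives the following. Periodicity is defined in \S2.

\begin{thm}
Let $M$ be a closed $n$-manifold with positive sectional curvature. Let $A=\Z_p^r$ act effectively on $M$ by isometries, where $p$ is any prime and $r>3\log_2(n+1)$. If $F$ is a component of $M^A$ of dimension at least $5$, then the universal cover of $F$ has $4$-periodic rational cohomology.
\end{thm}

The outline of the proof comes from \cite{KWW}: split the isotropy representation, deduce $4$-periodicity, and show that $b_3$ vanishes. The first and last steps need different arguments for a finite group. The splitting theorem for tori fails over $\F_p$, as the Hesse configuration shows when $p\equiv1\pmod3$. We replace it by a Sylvester--Gallai theorem over $\C$, transferred to large characteristic (\S3). The vanishing of $b_3$ in \cite{KWW} uses the rational equivariant cohomology of a circle action. For $\Z_p$ only $\F_p$-coefficients are available. The $\F_p$-cohomology need not be $4$-periodic, and curvature gives no bound on the torsion primes. We prove instead an estimate for the dimensions of fixed point components which holds for any period and any torsion (\S5, \S6), and combine it with the Lefschetz formula.

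We do not expect $64$ to be optimal. We do not know whether $S^2\times\HP^m$ with $m\ge1$ occurs in Theorem 1.4, or whether Theorem 1.1 holds for small primes.

\section{Preparations}

Manifolds are closed and connected, except that fixed point sets may have several components. A map is {\it $c$-connected} if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$. With any coefficients, it is then bijective on $H^i$ for $i<c$ and injective on $H^c$. We write $b_i$ for the rational Betti numbers and $\beta_p(X)=\dim H^*(X;\F_p)$.

The main geometric input is Wilking's extension of Frankel's theorem.

\begin{thm}[\cite{Wi}]
Let $N$ be a positively curved $m$-manifold. Let $N_1,N_2$ be totally geodesic submanifolds of codimensions $k_1\le k_2$, with $k_1+k_2\le m$. Then the inclusion $N_1\cap N_2\to N_2$ is $(m-k_1-k_2)$-connected.
\end{thm}

Let $L$ be an $l$-manifold. A class $x\in H^k(L)$ {\it induces periodicity} if multiplication by $x$, from $H^i(L)$ to $H^{i+k}(L)$, is surjective for $0\le i<l-k$ and injective for $0<i\le l-k$. The cohomology is then called {\it $k$-periodic}.

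\begin{lem}[\cite{Wi}]
Let $L'\subset L$ be oriented manifolds such that the inclusion is $(\dim L')$-connected. Then the Poincar\'e dual of $L'$ induces periodicity, with coefficients in $\Z$ or in any field.
\end{lem}

Indeed, up to sign, multiplication by this class is the composite $H^i(L)\to H^i(L')\cong H_{l-k-i}(L')\to H_{l-k-i}(L)\cong H^{i+k}(L)$.

\begin{thm}[\cite{Ke}]
Let $L$ be a simply connected manifold of dimension $l\ge8$. If $H^*(L;\Z)$ is $k$-periodic for some $k$ with $3\le 3k\le l$, then $H^*(L;\Q)$ is $4$-periodic.
\end{thm}

\begin{thm}[\cite{Gr}]
There is a constant $C(n)$ such that $\beta_p(X)\le C(n)$ for every prime $p$ and every non-negatively curved manifold $X$ of dimension at most $n$.
\end{thm}

\begin{thm}[Synge; Weinstein \cite{We}]
An oriented positively curved manifold of even dimension is simply connected, and each of its orientation preserving isometries has a fixed point.
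\end{thm}

We also use standard facts on transformation groups (see \cite{Br}, \cite{AP}). If a group of odd order acts on an oriented manifold, its fixed point components are orientable and have even codimension. If $A=\Z_p^r$ acts smoothly on $X$, then
\begin{equation}
\beta_p(X^A)\le\beta_p(X),\qquad \chi(X^A)\equiv\chi(X)\pmod p.
\end{equation}
If $G=\Z_p$, then $H^j_G(X;\F_p)\to H^j_G(X^G;\F_p)$ is bijective for $j>\dim X$; this is the localization theorem. If moreover $G$ acts trivially on $H^*(X;\Q)$, the Lefschetz formula gives $\chi(X^G)=\chi(X)$.

\begin{thm}[\cite{CS}, see also \cite{AP}]
Let $A=\Z_p^r$ act smoothly on $X$, with $\beta_p(X^A)=\beta_p(X)$. With coefficients in $\F_p$, the image of $H_A^*(X)$ in $H_A^*(X^A)$ is the intersection of the images of $H^*_A(X^B)$, where $B$ runs over the subgroups of index $p$.
\end{thm}

\section{Sylvester--Gallai estimates}

Let $S$ be a finite set of lines through the origin in a vector space. The {\it rank} of $S$ is the dimension of its span. An {\it elementary flat of rank $t$} is a $t$-dimensional subspace which is spanned by members of $S$ and contains exactly $t$ of them. Any subset of these $t$ lines again spans an elementary flat.

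\begin{thm}[\cite{GK}]
Over $\C$, if $t\ge2$ and $S$ has rank at least $4^{t-1}$, then $S$ has an elementary flat of rank $t$.
\end{thm}

The case $t=2$ is Kelly's theorem \cite{Kel}. The existence of some bound depending only on $t$ goes back to \cite{BDWY} and \cite{DSW}. The number $64=4^3$ enters this paper only through the next corollary.

\begin{cor}
For every $m$ there is a constant $p_0(m)$ such that, for primes $p\ge p_0(m)$, every set $S$ over $\F_p$ with $|S|\le m$ and rank at least $64$ has an elementary flat of rank $4$.
\end{cor}

\begin{proof}
Whether such a flat exists depends only on the matroid of $S$, that is, on which subsets are linearly independent. There are finitely many matroids on at most $m$ elements. To realize one of them over a field is to solve a finite system of polynomial equations with integer coefficients; non-vanishing conditions are expressed with extra variables. If the system has no solution over $\C$, then by the Nullstellensatz its ideal contains a non-zero integer. It then has no solution over $\F_p$ for large $p$. So for large $p$ the matroid of $S$ is realizable over $\C$, and Theorem 3.1 applies.
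\end{proof}

For small primes we use a weak form of a theorem of Nelson--Norin \cite{NN}, which has a short proof.

\begin{lem}
Over any field, if $S$ has rank $r>3\log_2(|S|+1)$, then $S$ has an elementary flat of rank $4$.
\end{lem}

\begin{proof}
Suppose that $S$ has no such flat. We show that $r\le3\log_2(|S|+1)$ by induction on $|S|$, the empty set being trivial. Let $E$ be an elementary flat of maximal rank $t$, so $1\le t\le3$. Let $S'$ be the set of images, in the quotient by $E$, of the members of $S$ not contained in $E$. It has rank $r-t$. By the maximality of $t$, every member of $S'$ has at least two preimages in $S$. Hence $|S|+1\ge2(|S'|+1)$.

Suppose that four members of $S'$ span an elementary flat of rank $4$, and choose a preimage in $S$ of each. The span of these four lines maps injectively to the quotient, so it contains no further member of $S$. This contradicts our assumption. Therefore the induction hypothesis applies to $S'$, and
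$$r\le3+3\log_2(|S'|+1)\le3\log_2(|S|+1).\qedhere$$
\end{proof}

From now on $p(n)$ denotes a constant larger than $n$, $2C(n)$ and $p_0(n)$.

\section{Lemmas}

Let $A=\Z_p^r$ act effectively by isometries on a positively curved $n$-manifold $M$. Let $F$ be a component of $M^A$ of dimension $f\ge2$, and fix $o\in F$. We regard the character group $\hat A$ as a vector space over $\F_p$. The non-trivial characters occurring in $T_oM\otimes\C$ are called {\it weights}. They span $\hat A$, because the action is effective.

Let $S$ be the set of lines in $\hat A$ which contain a weight. For $\ell\in S$, let $V_\ell\subset T_oM$ be the real subspace corresponding to all the weights in $\ell$. Then $|S|\le n$. If $p$ is odd, each $V_\ell$ has even dimension, and $|S|\le n/2$.

Under the hypotheses of Theorem 1.4 or Theorem 1.5, Corollary 3.2 or Lemma 3.3 provides an elementary flat of rank $4$. Let $\ell_1,\dots,\ell_4$ be its lines. Put $V_i=V_{\ell_i}$ and $k_i=\dim V_i$, numbered so that
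$$k_1\le k_2\le k_3\le k_4.$$
For $I\subset\{1,2,3,4\}$ let $A_I$ be the common kernel of the characters in the lines $\ell_i$, $i\in I$. Let $N_I$ be the component of $M^{A_I}$ through $o$. It is totally geodesic and $A$-invariant, and $N_\emptyset=F$. Since the flat is elementary,
$$T_oN_I=T_oF\oplus\bigoplus_{i\in I}V_i.$$
Since the $\ell_i$ are independent, $A_I$ and $A_J$ generate $A_{I\cap J}$. We put
$$L=N_{\{1,2,3\}},\qquad L'=N_{\{2,3\}},\qquad P=N_{\{1\}},\qquad k=k_1.$$
Thus $L'$ has codimension $k$ in $L$, and
\begin{equation}
\dim P=f+k,\qquad \dim L'\ge f+2k,\qquad l:=\dim L\ge f+3k.
\end{equation}

\begin{lem}
For $J\subset I\subset\{1,2,3\}$, the inclusion $N_J\to N_I$ is $(\dim N_J)$-connected. Moreover, $P\cap L'=F$.
\end{lem}

\begin{proof}
It suffices to treat $I=J\cup\{i\}$. In $N_{J\cup\{i,4\}}$ the submanifolds $N_{J\cup\{4\}}$ and $N_I$ have codimensions $k_i\le k_4$. By Theorem 2.1, the inclusion of their intersection into $N_I$ is $(\dim N_J)$-connected. In particular the intersection is connected. It contains $N_J$ and is fixed by $A_J$, so it equals $N_J$.

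In the same way, Theorem 2.1 applied to $L'$ and $P$ in $L$ shows that $P\cap L'$ is connected. It contains $F$ and is fixed by $A$, so it equals $F$.
\end{proof}

\begin{proof}[Proof of Theorem 1.5]
By Lemma 4.1, the inclusions $F\subset L'\subset L$ induce isomorphisms of fundamental groups, and these groups are finite by Myers' theorem. So they lift to inclusions $\tilde F\subset\tilde L'\subset\tilde L$ of closed simply connected manifolds, with the same connectivity. By Lemma 2.2, $H^*(\tilde L;\Z)$ is $k$-periodic. By (4.1) and Theorem 2.3, some $y\in H^4(\tilde L;\Q)$ induces periodicity. Restriction to $\tilde F$ is bijective in degrees less than $f$ and injective in degree $f$. Hence $y|_{\tilde F}$ induces periodicity on $\tilde F$.
\end{proof}

The next lemma reduces Theorem 1.4 to the vanishing of $b_3$.

\begin{lem}
Assume the hypotheses of Theorem 1.4. Let $F$ be a component of $M^A$ of dimension $f\ge2$, and put $b=b_3(F)$. If $b=0$, then $F$ satisfies the conclusion of Theorem 1.4. If $b>0$, then:

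(4.2.1) $b$ is even, $f\ge6$, and $\chi(F)=2-(b-2)(f-2)/4$;

(4.2.2) $b_k(L)=b_{f+k}(L)=1$;

(4.2.3) $\chi(P)-\chi(F)=-(b-2)k/4$;

(4.2.4) $A$ acts trivially on $H^*(P;\Q)$.
\end{lem}

\begin{proof}
All the $N_I$ are orientable and of even dimension, so they are simply connected. If $f=2$, then $F=S^2$. Let $f\ge4$, so that $l\ge f+6\ge10$. We use rational coefficients. As above, some $y\in H^4(L)$ induces periodicity, and $H^i(L)\to H^i(F)$ is bijective for $i<f$ and injective for $i=f$.

If $y=0$, then $H^i(L)=0$ for $0<i\le l-4$, and $F$ is a rational homology sphere. Assume $y\ne0$. Then $y:H^i(L)\to H^{i+4}(L)$ is bijective for $0\le i<l-4$. So for $i<l$ the number $b_i(L)$ depends only on $i$ modulo $4$. It is $1$ for $i\equiv0$ and $0$ for $i\equiv1$.

Case (i) $f\equiv0\pmod4$.

Here $b_3(L)=b_{f-1}(F)=b_1(F)=0$. If $b_2(L)=0$, then $F$ has the cohomology ring of $\HP^{f/4}$. Otherwise, by duality in $F$, there are $a,a'\in H^2(L)$ with $aa'y^{f/4-1}\ne0$. Then $aa'$ is a non-zero multiple of $y$, so $a:H^2(L)\to H^4(L)$ is injective. Hence $b_2(L)=1$, $a^2\neq0$, and $F$ has the cohomology ring of $\CP^{f/2}$.

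Case (ii) $f\equiv2\pmod4$.

Here $b_2(L)=b_2(F)=b_{f-2}(F)=1$. Let $a$ span $H^2(L)$. If $b=0$, then $F$ has the cohomology ring of $\CP^{f/2}$ or of $S^2\times\HP^{(f-2)/4}$, according as $a^2\ne0$ or $a^2=0$.

Suppose $b>0$. The skew form $(c,c')\mapsto\langle cc'y^{(f-6)/4},[F]\rangle$ on $H^3(F)$ is non-degenerate by duality, so $b$ is even. The Betti numbers of $F$ are $1,0,1,b,1,0,1,b,\dots$, whence
$$\chi(F)=\frac f2+1-\frac{b(f-2)}4=2-\frac{(b-2)(f-2)}4.$$
By Lemma 2.2, $H^3(L)$ injects into $H^{3+k}(L)$, where $k$ is even and $3+k<l$. This forces $k\equiv0\pmod4$, which gives (4.2.2). By Lemma 4.1, $H^i(L)\to H^i(P)$ is then bijective for all $i\le f+k$. So $\chi(P)$ is given by the same formula with $f+k$ in place of $f$, and (4.2.3) follows. Finally, $H^*(P)$ is generated by classes of degree at most $4$. In these degrees it injects into $H^*(F)$, on which $A$ acts trivially.
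\end{proof}

\section{An algebraic theorem}

In this section $p$ is odd, and all algebras are graded commutative $\F_p$-algebras which are finite dimensional in each degree and equal to $\F_p$ in degree $0$.

\begin{thm}
Let $\cH$ be such an algebra. Let $x\in\cH^k$, $k>0$, be such that $x:\cH^i\to\cH^{i+k}$ is bijective for all $i\ge0$. Let $R_1,\dots,R_m$ be finite dimensional algebras with top degrees $f_1,\dots,f_m$. Let
$$\phi=(\phi_1,\dots,\phi_m):\cH\to R_1\times\dots\times R_m$$
be a surjective homomorphism of unital algebras, not necessarily graded, such that

(5.1.1) $\phi_j(\cH^i)\subset R_j^{\le i}$ for all $i$ and $j$;

(5.1.2) $\phi(u)=0$ for some $u$ with $u-x\in\cH^{<k}$.

\noindent Then $f_1+\dots+f_m\le k$.
\end{thm}

\begin{proof}
Let $h$ be a non-nilpotent homogeneous element of degree $e>0$. Then $h^k$ is a non-zero multiple of $x^e$, so multiplication by $h$ is injective. Since
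$$\dim\cH^i\le\dim\cH^{i+e}\le\dots\le\dim\cH^{i+ke}=\dim\cH^i,$$
it maps $\cH^i$ bijectively onto $\cH^{i+e}$ for all $i\ge0$.

Choose such an element $z$ of least positive degree $\kappa$. This degree is even, so $z$ is central, and $\cH=\F_p[z]\otimes\cH^{<\kappa}$ as a module over $\F_p[z]$. A non-zero homogeneous element is nilpotent exactly when $\kappa$ does not divide its degree. Hence $\fn=\bigoplus_{\kappa\nmid i}\cH^i$ is an ideal, and $\cH/\fn=\F_p[z]$. The ideal $\fn$ is generated by finitely many homogeneous nilpotent elements, so it is nilpotent. Write
$$u=Q(z)+\nu,\qquad \nu\in\fn,\qquad \deg Q=k/\kappa.$$

Let $\lambda_j\in\F_p$ be the degree zero part of $\phi_j(z)$. The composite $\cH\to R_j\to\F_p$ kills $\fn$, so it is evaluation at $z=\lambda_j$. Thus $Q(\lambda_j)=0$, and the $\lambda_j$ are distinct because $\phi$ is surjective. If $\mu_j$ is the multiplicity of the root $\lambda_j$, then $\sum\kappa\mu_j\le k$. It remains to prove that $f_j<\kappa\mu_j$.

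Fix $j$, and write $\lambda=\lambda_j$, $\mu=\mu_j$ and $Q=(z-\lambda)^\mu Q_1$. Since $\phi_j(z)-\lambda$ is nilpotent and $Q_1(\lambda)\ne0$, the element $\phi_j(Q_1(z))$ is invertible. So (5.1.2) gives
\begin{equation}
\phi_j\bigl((z-\lambda)^\mu\bigr)\in\phi_j(\fn).
\end{equation}
Put $U_a=\{h\in\cH^{<\kappa}:\fn^ah=0\}$. These are graded subspaces, with $U_0=0$ and $U_a=\cH^{<\kappa}$ for large $a$. We claim that
\begin{equation}
\fn\, U_a\subset\F_p[z]\,U_{a-1}\qquad(a\ge1).
\end{equation}
Indeed, let $c\in\fn$ and $h\in U_a$ be homogeneous, and write $ch=z^qh'$ with $h'\in\cH^{<\kappa}$. Then $z^q\fn^{a-1}h'=0$. As $z$ is not a zero divisor, $h'\in U_{a-1}$.

Now let $g\in\F_p[z]$ and $h\in U_a$. Let $g_0$ be the remainder of $g$ on division by $(z-\lambda)^\mu$. By (5.1) and (5.2),
$$\phi_j(gh)-\phi_j(g_0h)\in\phi_j\bigl(\F_p[z]\,U_{a-1}\bigr).$$
By induction on $a$, the algebra $R_j=\phi_j(\cH)$ is spanned by the elements $\phi_j(z^ih)$ with $i<\mu$ and $h\in\cH^{<\kappa}$. These elements $z^ih$ have degree less than $\kappa\mu$. By (5.1.1), $f_j<\kappa\mu$.
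\end{proof}

\section{Proof of Theorem 1.4}

We first apply Theorem 5.1 to group actions. No curvature assumption is needed for this.

\begin{prop}
Let $G=\Z_p$, $p$ odd, act smoothly on an oriented manifold $L$. Let $L'$ be a component of $L^G$ of codimension $k>0$ and dimension $l'\ge2k$. Assume that $L'\to L$ is $l'$-connected and that $H^k(L;\F_p)\ne0$. Let $P\subset L$ be an invariant orientable submanifold such that $H^*(L;\F_p)\to H^*(P;\F_p)$ is surjective. Then:

(6.1.1) $\beta_p(P^G)=\beta_p(P)$;

(6.1.2) the dimensions of the components of $P^G$ which are disjoint from $L'$ add up to at most $k$.
\end{prop}

\begin{proof}
Coefficients are in $\F_p$. Put $l=\dim L\ge3k$. The number $k$ is even. By Lemma 2.2, the Poincar\'e dual $x$ of $L'$ induces periodicity. It spans $H^k(L)$, so $x\ne0$, and $H^{l-k}(L)$ is one dimensional by duality. Hence $x:H^i(L)\to H^{i+k}(L)$ is bijective for all $0\le i\le l-k$.

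Step 1. We extend $H^*(L)$ periodically to all degrees.

Put $\cH=\F_p[X]\otimes H^{<k}(L)$, with $\deg X=k$. For homogeneous $h,h'\in H^{<k}(L)$ we can write $hh'=x^\epsilon h''$, where $\epsilon\in\{0,1\}$ is determined by the degree and $h''\in H^{<k}(L)$ is unique. Define the product of $h$ and $h'$ in $\cH$ to be $X^\epsilon h''$, and extend it $\F_p[X]$-bilinearly. The map $\pi:\cH\to H^*(L)$, $X^ih\mapsto x^ih$, is multiplicative, and it is bijective in degrees at most $l$. Associativity and graded commutativity need only be checked on $H^{<k}(L)$, hence in degrees less than $3k$, where they follow from this bijectivity. We identify $\cH^i$ with $H^i(L)$ for $i\le l$, and $X$ with $x$. The pair $(\cH,x)$ is as in Theorem 5.1.

Step 2. We lift $\pi$ to equivariant cohomology.

Since $H^i(L,L')=0$ for $i\le l'$, also $H^i_G(L,L')=0$ for $i\le l'$. Thus the restriction
$$\rho:H_G^*(L)\to H_G^*(L')=H^*(BG)\otimes H^*(L')$$
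is bijective in degrees less than $2k$, and so is $H^*(L)\to H^*(L')$. For $h\in H^{<2k}(L)$ put $\tilde h=\rho^{-1}(1\otimes h|_{L'})$. Then $\tilde h$ restricts to $h$ in $H^*(L)$, and $\widetilde{hh'}=\tilde h\tilde h'$ whenever $\deg h+\deg h'<2k$. The relations defining the product of $\cH$ have degree less than $2k$. Therefore
$$\sigma:\cH\to H_G^*(L),\qquad \sigma(X^ih)=\tilde x^i\tilde h,$$
is a homomorphism of graded algebras which lifts $\pi$.

The classes in $\sigma(\cH)$ restrict onto $H^*(P)$. By the Leray--Hirsch theorem, $H^*_G(P)$ is a free $H^*(BG)$-module of rank $\beta_p(P)$, generated by restrictions of such classes. Since $H^j(BG)$ is one dimensional for every $j\ge0$, the localization theorem gives (6.1.1).

Step 3. We restrict to the other fixed points.

Let $F_1,\dots,F_m$ be the components in (6.1.2), and let $Z$ be their union. They are orientable, so the top degree of $H^*(F_j)$ is $\dim F_j$. Write $H^*(BG)=\F_p[t]\otimes\Lambda[s]$, with $\deg s=1$ and $\deg t=2$. Setting $t=1$ and $s=0$ defines a ring homomorphism $\varepsilon:H^*(BG)\to\F_p$. Let $\phi$ be the composite ring homomorphism
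$$\cH\xrightarrow{\ \sigma\ }H_G^*(L)\to H_G^*(Z)=H^*(BG)\otimes H^*(Z)\xrightarrow{\ \varepsilon\otimes1\ }H^*(Z).$$
It clearly satisfies (5.1.1). It is also surjective. Indeed, for homogeneous $c\in H^*(Z)$ and large $N$, the class $t^N\otimes c$ extends to $H^*_G(P)$ by the localization theorem. By Step 2 it is then an $H^*(BG)$-linear combination of restrictions of classes in $\sigma(\cH)$.

Finally, let $\tau\in H^k_G(L)$ be the image of the equivariant Thom class of the normal bundle of $L'$. It restricts to $x$ in $H^k(L)$, and to zero on $Z$, because $Z\cap L'=\emptyset$. Since $\rho$ is bijective in degree $k$, we can write
$$\tau=\sigma(x)+\sum_{i<k}a_i\,\sigma(h_i),\qquad a_i\in H^{k-i}(BG),\quad h_i\in\cH^i.$$
Hence $u=x+\sum_{i<k}\varepsilon(a_i)h_i$ satisfies $\phi(u)=0$. This is (5.1.2), and Theorem 5.1 gives (6.1.2).
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
By Lemma 4.2 it suffices to show that every component of $M^A$ has $b_3=0$. Suppose not, and choose a component $F$ for which $b=b_3(F)$ is maximal. By (4.2.1), $b\ge2$. Every component $F'$ of $M^A$ satisfies
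\begin{equation}
\chi(F')>-\frac{b-2}4\dim F'.
\end{equation}
Indeed, $\chi(F')>0$ if $b_3(F')=0$, and otherwise (6.1) follows from (4.2.1) and $b_3(F')\le b$.

Let $f$, $k$, $L$, $L'$ and $P$ be associated with $F$ as in \S4. Let $G\cong\Z_p$ be generated by an element of $A_{\{2,3\}}$ which is not in $A_{\{1\}}$. Then $G$ fixes $L'$ and has no non-zero fixed vector in $V_1$, so $L'$ is a component of $L^G$. Moreover, $G$ and $A_{\{1\}}$ generate $A$, and $P$ is a component of $M^{A_{\{1\}}}$. Hence $P^G$ is a union of components of $M^A$, say
$$P^G=F\sqcup F_1\sqcup\dots\sqcup F_m.$$
By Lemma 4.1, the $F_j$ are disjoint from $L'$.

We check the hypotheses of Proposition 6.1. The conditions on dimension and connectivity hold by (4.1) and Lemma 4.1. By (4.2.2) and the universal coefficient theorem, $H^k(L;\F_p)$ and $H^{f+k}(L;\F_p)$ are non-zero. The restriction $H^i(L;\F_p)\to H^i(P;\F_p)$ is bijective for $i<f+k$ and injective for $i=f+k$. As $H^{f+k}(P;\F_p)=\F_p$, it is surjective in all degrees.

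By Lemma 4.1, $P$ and $F$ have the same $\F_p$-Betti numbers in degrees less than $f$. In degree $f$ we have $\dim H^f(P;\F_p)\ge b_f(L)=1$, and $P$ also has its top class. So $\beta_p(P)>\beta_p(F)$, and (6.1.1) shows that $m\ge1$. By (6.1.2), $\sum\dim F_j\le k$. Now (4.2.3), (4.2.4), the Lefschetz formula and (6.1) give
$$-\frac{b-2}4\,k=\chi(P)-\chi(F)=\sum_{j=1}^m\chi(F_j)>-\frac{b-2}4\sum_{j=1}^m\dim F_j\ge-\frac{b-2}4\,k.$$
This is a contradiction.
\end{proof}

\section{Proofs of Theorems 1.1 and 1.3}

The following lemma is standard (compare \cite{FR}).

\begin{lem}
Let $X$ be an oriented positively curved manifold of even dimension. Let $A=\Z_p^r$ act on $X$ by isometries, not necessarily effectively, where $p>2\beta_p(X)$. Then $X^A\ne\emptyset$ and $\chi(X^A)=\chi(X)$.
\end{lem}

\begin{proof}
Write $A=A'\times\langle g\rangle$. By induction on $r$, $X^{A'}\ne\emptyset$. By (2.1) this set has fewer than $p$ components, so $g$ preserves each of them. Each is a point or an orientable positively curved manifold of even dimension, and $g$ has odd order. By Theorem 2.5, $g$ has a fixed point there. The numbers $\chi(X)$ and $\chi(X^A)$ are congruent modulo $p$, and by (2.1) both have absolute value less than $p/2$. So they are equal.
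\end{proof}

\begin{proof}[Proof of Theorem 1.1]
The action lifts to the orientation cover, so we may assume that $M$ is oriented. By Theorem 2.4 and Lemma 7.1, $M^A\ne\emptyset$ and $\chi(M)=\chi(M^A)$, where $A=\Z_p^{64}$. By Theorem 1.4, every component of $M^A$ has positive Euler characteristic. Hence $\chi(M)>0$.
\end{proof}

Using (1.4.1) in place of (1.4.2) gives the variant stated after Theorem 1.1.

\begin{proof}[Proof of Corollary 1.2]
Again we may assume that $M$ is oriented. We show by induction on $|G|$ that $G$ has a fixed point whenever it acts isometrically on an oriented positively curved manifold $X$ of even dimension at most $n$. The order of $G$ is odd, so $G$ is solvable \cite{FT}. If $G$ is non-trivial, it has a non-trivial elementary abelian normal subgroup $A$. By Lemma 7.1 and (2.1), $X^A$ is non-empty and has at most $C(n)$ components. All prime factors of $|G|$ exceed $C(n)$, so $G$ preserves each component. Either such a component is a point, or the induction hypothesis applies to the action of $G/A$ on it.

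Thus $G$ embeds in $SO(n)$. The degree of an irreducible complex representation of $G$ divides $|G|$, so it is $1$ or larger than $n$. Hence $G$ is abelian. If its rank is at least $64$, it contains $\Z_p^{64}$ for some $p\ge p(n)$, and $\chi(M)>0$ by Theorem 1.1.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Put $A=\Z_p^r$. Assume that $M$ is not an $\F_p$-homology sphere. Then $\chi(M)=\beta_p(M)\ge3$, and we may assume that $r\ge66$. By Theorem 1.4, all components of $M^A$ have positive Euler characteristic. If $B\subset A$ and $Y$ is a component of $M^B$ which meets $M^A$, then $Y$ is $A$-invariant. By Lemma 7.1,
\begin{equation}
\chi(Y)=\sum_{F\subset Y}\chi(F),
\end{equation}
where $F$ runs over the components of $M^A$ in $Y$. In particular $\beta_p(M^A)\ge\chi(M^A)=\chi(M)=\beta_p(M)$. So equality holds in (2.1), and Theorem 2.6 applies.

Call two components of $M^A$ adjacent if they lie in one component of $M^B$ for some subgroup $B$ of index $p$. The resulting graph is connected. Indeed, the characteristic function of a component of the graph is a class in $H^0_A(M^A)$ which extends to every such $M^B$. By Theorem 2.6 it extends to $M$, so it is constant.

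If the graph has at least three vertices, it contains a path with three distinct vertices. Otherwise it is a vertex or an edge. In either case there are a subgroup $B_0$ of index at most $p^2$ and a component $Y_0$ of $M^{B_0}$ which contains three components of $M^A$ or all of $M^A$. By (7.1), $\chi(Y_0)\ge3$.

Fix $o\in Y_0\cap M^A$. The weights of $T_oY_0$ span a subspace of $\hat A$ of dimension at most $2$. Extend a basis of it, consisting of weights, to a set of $r-64$ independent weights of $T_oM$. Let $B\cong\Z_p^{64}$ be their common kernel, and let $Y$ be the component of $M^B$ through $o$. Then $Y\supset Y_0$ and $\dim Y\ge2(r-64)$. By (7.1), $3\le\chi(Y)\le\chi(M)$. So $Y$ is not a rational homology sphere, and Theorem 1.4 applied to $B$ gives
$$\chi(M)\ge\chi(Y)\ge\frac{\dim Y}4+1\ge\frac{r-64}2+1.$$
This is the stated inequality.

If $M=S^a\times S^b$ with $a$ and $b$ even, then $\chi(M)=4$, and so $r\le70$. If $a$ and $b$ are odd, then $\chi(M)=0$, and $r\le63$ by Theorem 1.1.
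\end{proof}

\end{document}
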